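\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\title[Gevrey regularity by freezing the frequency]{Almost periodic Gevrey regularity by freezing the frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\rr}[1]{\mathbb R^{#1}}
\newcommand{\nn}[1]{\mathbb N^{#1}}
\newcommand{\zz}[1]{\mathbb Z^{#1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\eabs}[1]{\langle #1\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\M}{\mathscr M}
\newcommand{\F}{\mathscr F}
\newcommand{\CAP}{C_{\rm ap}}
\newcommand{\Gs}{G_{\rm ap}^s}
\newcommand{\Ws}{W_{s,0}^1}
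\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Oliaro, Rodino and Wahlberg on Gevrey regularity for hypoelliptic almost periodic pseudodifferential operators, and of its application to operators of constant strength. The proof uses neither a symbolic calculus nor a parametrix. It needs only $d+1$ derivatives of the symbol in the frequency variable, and it shows that the condition $s\rho\geq1$, which ties the Gevrey index to the type of the symbol, can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

The regularity theory of pseudodifferential operators on $\rr d$ with almost periodic (a.p.) symbols goes back to Shubin, who worked with smooth a.p.\ functions and with Sobolev--Besicovitch spaces; see \cite{Shubin}. The local theory in Gevrey classes is presented in Rodino's book \cite{Rodino}. Oliaro, Rodino and Wahlberg \cite{ORW} brought the two subjects together. For $s\geq1$ they introduced the space $\Gs$ of a.p.\ functions that obey $s$-Gevrey estimates uniformly on $\rr d$, and a space $\Ws$ of generalized a.p.\ functions. Their regularity theorem is the implication
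\begin{equation}\label{main}
f\in\Ws,\quad a(x,D)f\in\Gs\quad\Longrightarrow\quad f\in\Gs
\end{equation}
for formally $s$-hypoelliptic symbols $a$ of type $(\rho,0)$ with $s\rho\geq1$ \cite[Corollary 5.13]{ORW}, and in particular for a class of differential operators of constant strength \cite[Theorem 6.4]{ORW}.

The proof in \cite{ORW}, which is the only one we know of, runs through a full Gevrey calculus. It requires summation of formal symbols, kernel estimates, reduction of amplitudes, a composition theorem and a parametrix, and several of these steps rest on proofs in \cite[Chapter 3]{Rodino}. One cannot simply estimate Fourier coefficients, as on the torus. Since the frequencies may accumulate, decay of the coefficients does not characterize $\Gs$.

In this paper we prove \eqref{main} directly. We cut $f$ into blocks $f_k$, $k\in\zz d$, with frequencies at bounded distance from $k$, and we measure the blocks in the supremum norm. To estimate $f_j$, we divide the equation by the function $a(\cdot,j)$. The resulting symbol $a(x,\xi)/a(x,j)$ is close to $1$ when $\xi$ is near $j$ and $|j|$ is large. This leads to
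\begin{equation}\label{keyintro}
\|f_j\|_\infty\leq Cw(j)+\frac12\sup_k w(j-k)\|f_k\|_\infty,
\qquad w(\xi)=\exp(-\ep|\xi|^{1/s}).
\end{equation}
The last term can be absorbed. Hence $\|f_j\|_\infty\leq2Cw(j)$, which gives $f\in\Gs$.

The argument makes no distinction between $s=1$ and $s>1$, and its hypotheses are weaker than those of \cite{ORW}. No relation between $s$ and $\rho$ is needed, the symbol may have Gevrey order $s$ in $x$ instead of $s\rho$, and only $d+1$ derivatives in $\xi$ are used. We use no result of \cite{ORW}. The calculus and the parametrix constructed there are of independent interest, and we bypass them rather than reprove them.

The tools have well known ancestors. Decomposition into frequency cubes of unit size underlies Feichtinger's modulation spaces \cite{Feichtinger}; for a recent use in analytic regularity see Dong, Hu and Wang \cite{DHW}. Lemma \ref{offdiag} is an elementary almost diagonalization estimate, in the spirit of Sj\"ostrand \cite{Sjostrand}, Gr\"ochenig and Rzeszotnik \cite{GR} and, for Gevrey symbols, Cordero, Nicola and Rodino \cite{CNR}. Our norms are classical majorant series (cf.\ \cite{BK}), and the supremum in \eqref{keyintro} is a version of Tao's frequency envelopes \cite{Tao}. Freezing of the space variable is the standard approach to operators of constant strength \cite[Chapter 13]{Hormander}; we freeze the frequency instead. Finally, it is known on the torus that global Gevrey regularity can be better than local regularity, see Cordaro and Himonas \cite{CH} and Chinni and Cordaro \cite{CC}.

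Section \ref{secprel} fixes the spaces and norms. Section \ref{secblocks} treats the blocks, and Section \ref{secop} the action of an operator on a block. The implication \eqref{main} is proved in Section \ref{sechypo}, and Section \ref{secconst} deals with operators of constant strength.

\section{Preliminaries on almost periodic Gevrey functions}\label{secprel}

Throughout, $s\geq1$ is fixed. We write $e_\xi(x)=e^{2\pi i x\cdot\xi}$, $\eabs\xi=(1+|\xi|^2)^{1/2}$ and $\F v(\xi)=\int v\,e_{-\xi}\,dx$. The notation $X\lesssim Y$ means $X\leq CY$ with $C$ independent of the variables $x,y,\xi,\eta\in\rr d$ and $j,k\in\zz d$.

Let $\CAP$ be the uniform closure of the linear span of the $e_\xi$, $\xi\in\rr d$. We need only the following classical facts (see \cite{Shubin}). The space $\CAP$ is an algebra, closed under conjugation, and it contains $1/u$ whenever $u\in\CAP$ and $\inf|u|>0$. Each $u\in\CAP$ has a mean value $\M(u)=\lim_{T\to\infty}T^{-d}\int_{[0,T]^d}u\,dx$, and $u$ is determined by its coefficients $\wh u_\xi=\M(ue_{-\xi})$, $\xi\in\rr d$.

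\begin{defn}
The space $\Gs$ consists of the smooth $u\in\CAP$ such that $\|\partial^\alpha u\|_\infty\leq C^{1+|\alpha|}(\alpha!)^s$ for some $C$ and all $\alpha\in\nn d$. The space $\Ws$ consists of the formal series $f=\sum_{\xi\in\rr d}\wh f_\xi e_\xi$ such that
\[
\sum_\xi|\wh f_\xi|\exp(-\ep|\xi|^{1/s})<\infty\quad\text{for every }\ep>0.
\]
Such a series is said to belong to $\Gs$ if the $\wh f_\xi$ are the coefficients of a function in $\Gs$.
\end{defn}

For smooth $u$ and $0<t\leq1$ we put
\[
[u]_t(x)=\sum_{\alpha\in\nn d}\frac{t^{|\alpha|}}{(\alpha!)^s}|\partial^\alpha u(x)|,
\qquad \|u\|_t=\sup_x\,[u]_t(x).
\]
These norms are translation invariant and increase with $t$. A smooth $u\in\CAP$ lies in $\Gs$ exactly when $\|u\|_t<\infty$ for some $t$. Leibniz' rule and $\binom\alpha\beta\leq\binom\alpha\beta^s$ give
\begin{equation}\label{algebra}
[uv]_t\leq[u]_t\,[v]_t .
\end{equation}

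We shall use the weight $w_t(\xi)=\exp(-\frac14|t\xi|^{1/s})$. Since $s\geq1$,
\begin{equation}\label{weight}
w_t(\xi)w_t(\eta)\leq w_t(\xi+\eta).
\end{equation}
Moreover,
\begin{equation}\label{expnorm}
2^{-sd}\,w_t(\xi)^{-2}\leq\|e_\xi\|_t\leq\exp\big(2\pi sd\,|t\xi|^{1/s}\big).
\end{equation}
Indeed, $\|e_\xi\|_t$ is the product over $1\leq\nu\leq d$ of the sums $\sum_n(z^n/n!)^s$ with $z=|2\pi t\xi_\nu|^{1/s}$. Each sum is at most $e^{sz}$. It is at least $2^{-s}e^{sz/2}$, because $e^{z/2}=\sum_n2^{-n}z^n/n!\leq2\max_nz^n/n!$.

\section{Frequency blocks and Gevrey regularity}\label{secblocks}

Fix $\varphi\in C_c^\infty((-1,1)^d)$ with $\varphi\geq0$ and $\sum_{k\in\zz d}\varphi(\cdot-k)=1$. Then $\varphi(0)=1$. Put $\psi=\F^{-1}\varphi$, and fix also $\chi\in C_c^\infty((-2,2)^d)$ with $\chi=1$ on $[-1,1]^d$.

The convolution $T_ju=(e_j\psi)*u$ is bounded on $L^\infty$, and $T_je_\xi=\varphi(\xi-j)e_\xi$. Hence $T_j$ maps $\CAP$ into itself and multiplies the coefficient $\wh u_\xi$ by $\varphi(\xi-j)$. Correspondingly, the \emph{blocks} of $f\in\Ws$ are the absolutely convergent series
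\[
f_k=\sum_\xi\varphi(\xi-k)\wh f_\xi\,e_\xi\in\CAP,\qquad k\in\zz d.
\]

\begin{lem}\label{blocks}
For $u\in\Gs$, $f\in\Ws$ and $0<t\leq1$ we have
\begin{align}
\|e_{-k}f_k\|_t&\lesssim\|f_k\|_\infty,\label{bernstein}\\
\|T_j(e_\xi u)\|_\infty&\lesssim w_t(j-\xi)^2\,\|u\|_t,\label{decay}
\end{align}
with constants that depend only on $d,s,\varphi,\chi$.
\end{lem}

\begin{proof}
We start with Bernstein's inequality. Let $v\in L^p$, $p\in\{1,\infty\}$, have Fourier transform supported in $\supp\varphi$. Then $v=(\F^{-1}\chi)*v$, so $\|\partial_\nu v\|_{L^p}\leq C\|v\|_{L^p}$. Iteration gives $\|\partial^\alpha v\|_{L^p}\leq C^{|\alpha|}\|v\|_{L^p}$, and hence $\|[v]_t\|_{L^p}\leq e^{Cd}\|v\|_{L^p}$. The choice $v=e_{-k}f_k$ proves \eqref{bernstein}, and the choice $v=\psi$ gives $\int[\psi]_t\,dy\lesssim1$.

Next fix $x$ and let $v(y)=\psi(y)u(x-y)$, so that $|T_j(e_\xi u)(x)|=|\F v(\xi-j)|$. Multiply the inequality $|(2\pi\eta)^\alpha\F v(\eta)|\leq\|\partial^\alpha v\|_{L^1}$ by $t^{|\alpha|}(\alpha!)^{-s}$ and sum over $\alpha$. By \eqref{algebra} we get
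\[
\|e_\eta\|_t\,|\F v(\eta)|\leq\int[v]_t\,dy\leq\|u\|_t\int[\psi]_t\,dy\lesssim\|u\|_t .
\]
Now \eqref{decay} follows from \eqref{expnorm}.
\end{proof}

\begin{cor}\label{criterion}
If $f\in\Ws$ and $\|f_k\|_\infty\lesssim w_t(k)$ for some $t$, then $f\in\Gs$.
\end{cor}

\begin{proof}
By \eqref{algebra} and \eqref{bernstein}, $\|f_k\|_\tau\lesssim\|e_k\|_\tau w_t(k)$. By \eqref{expnorm} this is summable over $k$ if $\tau$ is small. So $\sum_kf_k$ converges to a function in $\Gs$, and its coefficients are the $\wh f_\xi$.
\end{proof}

\section{Pseudodifferential operators acting on frequency blocks}\label{secop}

\begin{defn}\label{defsymbol}
By a \emph{symbol} we mean a function $a\in C^\infty(\rr{2d})$ such that $a(\cdot,\xi)\in\CAP$ for every $\xi$ and, for some $C\geq1$ and $m\geq0$,
\begin{equation}\label{symbol}
|\partial_x^\alpha\partial_\xi^\beta a(x,\xi)|\leq C^{1+|\alpha|}(\alpha!)^s\eabs\xi^m,
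\quad x,\xi\in\rr d,\ \ \alpha\in\nn d,\ \ |\beta|\leq d+1.
\end{equation}
\end{defn}

Thus $\|\partial_\xi^\beta a(\cdot,\xi)\|_t\lesssim\eabs\xi^m$ when $t<1/C$ and $|\beta|\leq d+1$. The operator $a(x,D)$ sends $e_\xi$ to $a(\cdot,\xi)e_\xi$. For $f\in\Ws$, one understands $a(x,D)f$ as the functional
\begin{equation}\label{action}
(a(x,D)f,h)=\sum_\xi\wh f_\xi\,\M\big(a(\cdot,\xi)e_\xi\overline h\big),\qquad h\in\Gs.
\end{equation}
The series converges absolutely, because \eqref{decay} gives
\[
|\M(e_\xi u)|=|\M(T_0(e_\xi u))|\lesssim w_t(\xi)^2\|u\|_t,
\]
and we may take $u=a(\cdot,\xi)\overline h$ with $t$ small. The statement $a(x,D)f=g\in\Gs$ means that \eqref{action} equals $\M(g\overline h)$ for all $h\in\Gs$.

\begin{rem}
This agrees with the definition by duality in \cite[Section 4]{ORW}. There $\wh f_\xi$ is multiplied by $\M(e_\xi\overline{a(x,D)^*h})$, where the adjoint refers to the form $\M(u\overline v)$. That number is the mean value in \eqref{action}.
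\end{rem}

On a block, the operator with symbol $b$ is given by the uniformly convergent series
\[
b(x,D)f_k=\sum_\xi\varphi(\xi-k)\wh f_\xi\,b(\cdot,\xi)e_\xi\in\CAP .
\]

\begin{lem}\label{offdiag}
Let $f\in\Ws$ and $k\in\zz d$. Let $b$ be a symbol such that $\|\partial_\xi^\beta b(\cdot,\xi)\|_t\leq B$ for $|\beta|\leq d+1$ and $\xi\in k+[-2,2]^d$. Then
\[
\|T_j\,b(x,D)f_k\|_\infty\lesssim B\,w_t(j-k)^2\,\|f_k\|_\infty,\qquad j\in\zz d,
\]
with a constant that depends only on $d,s,\varphi,\chi$.
\end{lem}

\begin{proof}
Put $K(x,y)=\int e_\eta(y)\chi(\eta)b(x,k+\eta)\,d\eta$. Integrating by parts up to $d+1$ times, we find $\|K(\cdot,y)\|_t\lesssim B\eabs y^{-d-1}$. By Fourier inversion,
\[
\int K(x,y)e_\eta(x-y)\,dy=b(x,k+\eta)e_\eta(x),\qquad\eta\in[-1,1]^d.
\]
Hence $b(x,D)f_k=e_ku$, where $u(x)=\int K(x,y)\,(e_{-k}f_k)(x-y)\,dy$. From \eqref{algebra} and \eqref{bernstein} we obtain $\|u\|_t\lesssim B\|f_k\|_\infty$. It remains to apply \eqref{decay} with $\xi=k$.
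\end{proof}

\section{Regularity for hypoelliptic operators}\label{sechypo}

\begin{defn}\label{defhypo}
A symbol $a$ is \emph{hypoelliptic} if there are $0<\rho\leq1$, $m\geq0$ and $A,C\geq1$ such that \eqref{symbol} holds and
\begin{align}
|a(x,\xi)|&\geq C^{-1}|\xi|^{-m},\label{lower}\\
|\partial_x^\alpha\partial_\xi^\beta a(x,\xi)|&\leq C^{1+|\alpha|}(\alpha!)^s\,|\xi|^{-\rho|\beta|}\,|a(x,\xi)|\label{hypo}
\end{align}
for $x\in\rr d$, $|\xi|\geq A$, $\alpha\in\nn d$ and $|\beta|\leq d+1$.
\end{defn}

\begin{rem}\label{compare}
Every symbol in the class $APHS_{\rho,0}^{m,m_0,s}$ of \cite[Definitions 4.2 and 5.11]{ORW} is hypoelliptic in this sense. Indeed, those definitions require
\[
|\partial_x^\alpha\partial_\xi^\beta a(x,\xi)|\leq C^{1+|\alpha|+|\beta|}(\alpha!)^{s\rho}\beta!\,\eabs\xi^{m-\rho|\beta|},
\qquad\eabs\xi\geq B|\beta|^s.
\]
For the remaining $\xi$ they require the same bound without the power of $\eabs\xi$ when $|\beta|\leq2M$, where $2M\geq d+1$. They also require $|a(x,\xi)|\geq C_1\eabs\xi^{m_0}$ for $|\xi|\geq A$, and
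\[
|\partial_x^\alpha\partial_\xi^\beta a(x,\xi)|\leq C^{|\alpha|+|\beta|}(\alpha!)^{s\rho}\beta!\,\eabs\xi^{-\rho|\beta|}|a(x,\xi)|
\]
for $|\xi|\geq\max(A,B|\beta|^s)$. Since $s\rho\leq s$, it suffices to restrict to $|\beta|\leq d+1$, replace $m$ by $\max(|m|,|m_0|)$, and enlarge $A$ and $C$.
\end{rem}

Let $a$ be hypoelliptic. For $j\in\zz d$ with $|j|\geq2A$ we freeze the frequency at $j$ and define
\[
q_j(x)=\frac1{a(x,j)},\qquad r_j(x,\xi)=\frac{a(x,\xi)}{a(x,j)}-1 .
\]
Both functions are a.p.\ in $x$, by \eqref{lower}.

\begin{lem}\label{freeze}
Let $N=1+2m/\rho$. For every sufficiently small $t$ we have
\[
\|q_j\|_t\lesssim|j|^m,\qquad
\|\partial_\xi^\beta r_j(\cdot,\xi)\|_t\lesssim|j|^{-\rho}\eabs{\xi-j}^N
\]
for $|j|\geq2A$, $\xi\in\rr d$ and $|\beta|\leq d+1$.
\end{lem}

\begin{proof}
Take $t$ so small that $C\sum_{\alpha\neq0}(Ct)^{|\alpha|}\leq1/2$. Fix $x$ and let $v=1-a(\cdot,j)/a(x,j)$. Then $v(x)=0$, and $[v]_t(x)\leq1/2$ by \eqref{hypo}. The Taylor series of $a(x,j)q_j=(1-v)^{-1}$ at $x$ is that of $\sum_{n\geq0}v^n$. So \eqref{algebra} gives
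\begin{equation}\label{inverse}
[q_j]_t(x)\leq2/|a(x,j)|,
\end{equation}
and the first estimate follows from \eqref{lower}.

Suppose that $|\xi-j|\leq|j|^\rho/2$. For $\eta$ on the segment from $j$ to $\xi$ we have $|\eta|\geq|j|/2\geq A$, so $\big|\nabla_\eta\log|a(x,\eta)|\big|\lesssim|j|^{-\rho}$ by \eqref{hypo}. Hence $|a(x,\xi)|\lesssim|a(x,j)|$. For $1\leq|\beta|\leq d+1$, \eqref{algebra}, \eqref{hypo} and \eqref{inverse} now yield
\[
[\partial_\xi^\beta r_j(\cdot,\xi)]_t(x)\lesssim|\xi|^{-\rho}\,\frac{|a(x,\xi)|}{|a(x,j)|}\lesssim|j|^{-\rho}.
\]
As $r_j(\cdot,j)=0$, integration along the segment gives $\|r_j(\cdot,\xi)\|_t\lesssim|j|^{-\rho}|\xi-j|$, which settles the case $\beta=0$.

Suppose instead that $|\xi-j|>|j|^\rho/2$. Then both $|j|$ and $\eabs\xi$ are $\lesssim\eabs{\xi-j}^{1/\rho}$. Therefore \eqref{symbol} and the first estimate give
\[
\|\partial_\xi^\beta r_j(\cdot,\xi)\|_t\lesssim|j|^m\eabs\xi^m\lesssim\eabs{\xi-j}^{2m/\rho}\lesssim|j|^{-\rho}\eabs{\xi-j}^N.\qedhere
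\]
\end{proof}

We come to the main result. By Remark \ref{compare} it contains \cite[Corollary 5.13]{ORW}.

\begin{thm}\label{regularity}
Let $s\geq1$ and let $a$ be a hypoelliptic symbol. If $f\in\Ws$ and $a(x,D)f=g\in\Gs$, then $f\in\Gs$.
\end{thm}

\begin{proof}
Fix $t$ so small that Lemma \ref{freeze} applies and $\|g\|_t<\infty$. Write
\[
w=w_t,\qquad F_k=\|f_k\|_\infty,\qquad F_j^*=\sup_{k\in\zz d}w(j-k)F_k .
\]
By \eqref{weight} we have $w(k)F_k\lesssim\sum_\xi w(\xi)|\wh f_\xi|<\infty$ and $w(j-k)\leq w(k)/w(j)$. Hence every $F_j^*$ is finite.

Let $|j|\geq2A$. We claim that
\begin{equation}\label{identity}
f_j=T_j(q_jg)-\sum_{k\in\zz d}T_j\,r_j(x,D)f_k .
\end{equation}
First we estimate the right hand side. By \eqref{decay} and Lemmas \ref{offdiag} and \ref{freeze},
\begin{equation}\label{twoterms}
\begin{aligned}
\|T_j(q_jg)\|_\infty&\lesssim|j|^mw(j)^2\lesssim w(j),\\
\sum_k\|T_j\,r_j(x,D)f_k\|_\infty&\lesssim|j|^{-\rho}\sum_k\eabs{j-k}^Nw(j-k)^2F_k\lesssim|j|^{-\rho}F_j^*.
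\end{aligned}
\end{equation}
In particular the series in \eqref{identity} converges in $\CAP$, and it suffices to compare coefficients. Take $\overline h=q_je_{-\eta}$ in \eqref{action}, and insert $1=\sum_k\varphi(\xi-k)$ in the absolutely convergent sum. This gives
\begin{align*}
\M(q_jg\,e_{-\eta})&=\sum_\xi\wh f_\xi\,\M\big((1+r_j(\cdot,\xi))e_{\xi-\eta}\big)\\
&=\wh f_\eta+\sum_k\M\big(e_{-\eta}\,r_j(x,D)f_k\big).
\end{align*}
Multiplication by $\varphi(\eta-j)$ proves \eqref{identity}.

Since $|j|^{-\rho}\to0$, \eqref{identity} and \eqref{twoterms} show that there is a constant $C_0$ such that
\begin{equation}\label{key}
F_j\leq C_0\,w(j)+\tfrac12F_j^*
\end{equation}
for all but finitely many $j\in\zz d$. After enlarging $C_0$, this holds for all $j$. Fix $l\in\zz d$, multiply \eqref{key} by $w(l-j)$, and take the supremum over $j$. By \eqref{weight} we obtain
\[
F_l^*\leq C_0\,w(l)+\tfrac12F_l^* .
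\]
As $F_l^*$ is finite, $F_l\leq F_l^*\leq2C_0\,w(l)$. Corollary \ref{criterion} now shows that $f\in\Gs$.
\end{proof}

\section{Operators of constant strength}\label{secconst}

A polynomial $P_0\neq0$ on $\rr d$ is \emph{hypoelliptic} if, for some $0<\rho\leq1$,
\begin{equation}\label{hypopol}
|\partial^\beta P_0(\xi)|\lesssim|\xi|^{-\rho|\beta|}|P_0(\xi)|
\quad\text{for all $\beta$ and all large }|\xi|
\end{equation}
(cf.\ \cite[Theorem 11.1.3]{Hormander}). For a polynomial $Q$ let $\wt Q=(\sum_\beta|\partial^\beta Q|^2)^{1/2}$. One calls $Q$ \emph{weaker} than $P_0$ if $\wt Q\lesssim\wt P_0$ on $\rr d$. A differential operator $p(x,D)$ has \emph{constant strength} if each of the polynomials $p(x,\cdot)$ is weaker than each of the others.

\begin{thm}\label{strength}
Let $s\geq1$, let $P_0$ be a hypoelliptic polynomial, and let $P_1,\dots,P_n$ be weaker than $P_0$. Suppose that
\[
p(x,\xi)=\sum_{\nu=0}^nc_\nu(x)P_\nu(\xi),\qquad c_\nu\in\Gs,
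\]
and that for some $\ep>0$ and $A\geq0$
\begin{equation}\label{plower}
|p(x,\xi)|\geq\ep|P_0(\xi)|,\qquad x\in\rr d,\quad|\xi|\geq A.
\end{equation}
If $f\in\Ws$ and $p(x,D)f\in\Gs$, then $f\in\Gs$.
\end{thm}

\begin{proof}
We check Definition \ref{defhypo}. The estimate \eqref{symbol} is clear. Let $|\xi|$ be large. Some $\partial^\beta P_0$ is a nonzero constant, so \eqref{hypopol} gives $1\lesssim|P_0(\xi)|$. Together with \eqref{plower} this proves \eqref{lower}.

By Taylor's formula and \eqref{hypopol},
\[
|P_\nu(\xi+|\xi|^\rho\eta)|\lesssim\wt P_0(\xi+|\xi|^\rho\eta)\lesssim|P_0(\xi)|,\qquad|\eta|\leq1.
\]
The coefficients of a polynomial in $\eta$ of bounded degree are controlled by its supremum on the unit ball. Hence $|\xi|^{\rho|\beta|}|\partial^\beta P_\nu(\xi)|\lesssim|P_0(\xi)|$. Combined with $c_\nu\in\Gs$ and \eqref{plower}, this proves \eqref{hypo}. So Theorem \ref{regularity} applies.
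\end{proof}

\begin{cor}\label{corstrength}
Let $s\geq1$, and let $p(x,D)$ be a differential operator of constant strength with coefficients in $\Gs$. Suppose that, for some $x_0$, the polynomial $P_0=p(x_0,\cdot)$ is hypoelliptic and satisfies \eqref{plower}. If $f\in\Ws$ and $p(x,D)f\in\Gs$, then $f\in\Gs$.
\end{cor}

\begin{proof}
Extend $P_0$ to a basis $P_0,\dots,P_n$ of the span of the polynomials $p(x,\cdot)$, $x\in\rr d$. Each $P_\nu$ is weaker than $P_0$. The coordinates $c_\nu(x)$ of $p(x,\cdot)$ in this basis are fixed linear combinations of the coefficients of the operator, so $c_\nu\in\Gs$. Now apply Theorem \ref{strength}.
\end{proof}

\begin{example}
Let $d=2$, and let $c\in\Gs$ be real with $\inf c>0$. The heat operator $\partial_1-c(x)\partial_2^2$ satisfies the assumptions of Theorem \ref{strength} with $P_0(\xi)=2\pi i\xi_1+4\pi^2\xi_2^2$, $P_1(\xi)=\xi_2^2$ and $\rho=1/2$. Thus \eqref{main} holds for this operator, whatever the value of $s\geq1$. The corresponding local statement is false for $s<2$, already when $c=1$.
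\end{example}

We end with a comparison. Theorem 6.4 of \cite{ORW} is the case of Theorem \ref{strength} in which $c_\nu\in G_{\rm ap}^1$ and \eqref{hypopol} holds with $\rho\geq1/s$. For the heat operator it therefore requires $c$ to be analytic and $s\geq2$. Corollary 6.5 of \cite{ORW} is the case of Corollary \ref{corstrength} in which the coefficients belong to $G_{\rm ap}^1$.

\begin{thebibliography}{99}

\bibitem{BK}
L.~Boutet de Monvel and P.~Kr\'ee, \emph{Pseudo-differential operators and Gevrey classes}, Ann. Inst. Fourier \textbf{17} (1967), 295--323.

\bibitem{CC}
G.~Chinni and P.~D.~Cordaro, \emph{On global analytic and Gevrey hypoellipticity on the torus and the M\'etivier inequality}, Comm. Partial Differential Equations \textbf{42} (2017), 121--141.

\bibitem{CH}
P.~D.~Cordaro and A.~A.~Himonas, \emph{Global analytic hypoellipticity of a class of degenerate elliptic operators on the torus}, Math. Res. Lett. \textbf{1} (1994), 501--510.

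\bibitem{CNR}
E.~Cordero, F.~Nicola and L.~Rodino, \emph{Gabor representations of evolution operators}, Trans. Amer. Math. Soc. \textbf{367} (2015), 7639--7663; arXiv:1209.0945.

\bibitem{DHW}
H.~Dong, Y.~Hu and M.~Wang, \emph{Sharp logarithmic ultra-analyticity for fractional and nonlocal elliptic equations}, preprint (2026), arXiv:2606.29302.

\bibitem{Feichtinger}
H.~G.~Feichtinger, \emph{Modulation spaces on locally compact abelian groups}, Technical report, University of Vienna, 1983.

\bibitem{GR}
K.~Gr\"ochenig and Z.~Rzeszotnik, \emph{Banach algebras of pseudodifferential operators and their almost diagonalization}, Ann. Inst. Fourier \textbf{58} (2008), 2279--2314; arXiv:0710.1989.

\bibitem{Hormander}
L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators II}, Springer, Berlin, 1983.

\bibitem{ORW}
A.~Oliaro, L.~Rodino and P.~Wahlberg, \emph{Almost periodic pseudodifferential operators and Gevrey classes}, Ann. Mat. Pura Appl. \textbf{191} (2012), 725--760. Statement numbers refer to arXiv:1102.4553.

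\bibitem{Rodino}
L.~Rodino, \emph{Linear Partial Differential Operators in Gevrey Spaces}, World Scientific, Singapore, 1993.

\bibitem{Shubin}
M.~A.~Shubin, \emph{Almost periodic functions and partial differential operators}, Russian Math. Surveys \textbf{33} (1978), no.~2, 1--52.

\bibitem{Sjostrand}
J.~Sj\"ostrand, \emph{An algebra of pseudodifferential operators}, Math. Res. Lett. \textbf{1} (1994), 185--192.

\bibitem{Tao}
T.~Tao, \emph{Global regularity of wave maps II. Small energy in two dimensions}, Comm. Math. Phys. \textbf{224} (2001), 443--544.

\end{thebibliography}

\end{document}
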